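\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,esint}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newtheorem{defn}[theo]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{CP}}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Riesz transform and scalar curvature]{Resolvent at low energy and Riesz transform on K\"ahler manifolds with nonnegative scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete K\"ahler manifold of complex dimension $m\geq2$ which is bi-Lipschitz to $\RR^{2m}$ or, more generally, Ahlfors regular and linearly contractible. On such a manifold the Riesz transform $d\Delta^{-1/2}$ may be unbounded on $L^p$ for $p$ arbitrarily close to $2$. We show that if the \emph{scalar} curvature is nonnegative, then $(\Delta+k^2)^{-1}$ satisfies the Euclidean $L^4$ gradient estimate uniformly down to $k=0$, and the Riesz transform is bounded on $L^p$ for $1<p\leq4$. No bound on the Ricci curvature and no model at infinity is assumed. If the Ricci form has a bounded potential, the range becomes $1<p<\infty$, as in Bakry's theorem; without this assumption it can fail at any given $p>6$.

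We also show that the Riesz transform of any K\"ahler metric uniformly equivalent to a K\"ahler metric of nonnegative Ricci curvature is bounded for $1<p\leq 4$. Here the exponent $4$ is optimal.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the resolvent $R(k)=(\Delta+k^2)^{-1}$, $k>0$, and the Riesz transform
\[
T=d\Delta^{-1/2}=\frac2\pi\int_0^\infty dR(k)\,dk
\]
on a connected, complete, noncompact K\"ahler manifold $(M,g)$ of complex dimension $m\geq2$. Here $\Delta$ is the positive Laplacian. We write $\omega$ for the K\"ahler form, $\rho$ for the Ricci form, $\Scal$ for the scalar curvature and $V(x,r)$ for the volume of the ball $B(x,r)$. We shall use the following conditions, each of which is required for all balls $B=B(x,r)$, with a constant $A$ independent of the ball:
\begin{itemize}
\item[(D)] $V(x,2r)\leq A\,V(x,r)$;
\item[(P)] $\fint_B|f-f_B|^2\leq Ar^2\fint_B|\nabla f|^2$ for all smooth $f$, where $f_B=\fint_Bf$ is the mean value;
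\item[(H)] there is a smooth map $\phi:M\to S^{2m}$ of nonzero degree, constant outside a compact subset of $B$, with $|d\phi|\leq A/r$.
\end{itemize}
These conditions do not involve derivatives of $g$. The example to keep in mind is a \emph{uniformly Euclidean} metric, meaning that there is a bi-Lipschitz diffeomorphism $M\to\RR^{2m}$, with no relation to the complex structure. Then (D), (P) and (H) hold, and $\omega$ is exact. By the work of Semmes \cite{Se}, the same is true whenever $M$ is Ahlfors regular and linearly contractible, that is, $V(x,r)\simeq r^{2m}$ and each ball $B(x,r)$ is contractible in $B(x,Ar)$.

The question of the $L^p$ boundedness of $T$ goes back to Strichartz \cite{Str}. For $1<p\leq2$ it is now settled: Coulhon and Duong \cite{CD1} proved boundedness under doubling and a Gaussian upper bound, and Chen, Jiang, Li and Li \cite{CJLL} recently proved it on every complete manifold. For $p>2$ the answer depends on the geometry. Under (D) and (P), Auscher and Coulhon \cite{AC} showed that $T$ is bounded for $p<2+\eps$. This is a form of Meyers' estimate \cite{Me}, and $\eps$ can be arbitrarily small even for uniformly Euclidean metrics \cite{CD2}.

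Larger ranges have been obtained mainly in two ways. The first is to construct $R(k)$ as $k\to0$ from a model at infinity. Following Li \cite{Li} and Carron, Coulhon and Hassell \cite{CCH}, Guillarmou and Hassell \cite{GH} found in this way the exact range on asymptotically conic manifolds. The second is to use the Bochner formula, and this requires control of the Ricci curvature. Bakry \cite{Bak} proved that $T$ is bounded for all $1<p<\infty$ if $\Ric\geq0$. Later results allow a negative part of $\Ric$ which is integrable or decays \cite{De,Ca}, or assume a pointwise gradient bound for the heat semigroup \cite{ACDH,CDLY}.

We treat manifolds for which neither a model nor a Ricci bound is available. Our only curvature assumption is on the scalar curvature.

\begin{theo}\label{thres}
Suppose that $\Scal\geq0$, that $\omega$ is exact, and that \textup{(D), (P)} and \textup{(H)} hold. Then for all $k>0$
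\[
\|dR(k)\|_{L^4\to L^4}\leq Ck^{-1},\qquad \|\nabla^2R(k)^2\|_{L^2\to L^2}\leq Ck^{-2},
\]
where $C$ depends only on $m$ and $A$.
\end{theo}

\begin{theo}\label{thriesz}
Under the same assumptions, there is $\eps>0$ such that $T$ is bounded on $L^p$ for $1<p<4+\eps$. In particular, $T$ is bounded for $1<p\leq4$ on every uniformly Euclidean K\"ahler manifold with $\Scal\geq0$.
\end{theo}

By duality, $\|df\|_p\simeq\|\Delta^{1/2}f\|_p$ for $4/3\leq p\leq4$. The next result recovers the whole of Bakry's range.

\begin{theo}\label{thall}
Suppose that $\Scal\geq0$, that \textup{(D)} and \textup{(P)} hold, and that $\rho=i\ddb F$ for a bounded smooth function $F$. Then $T$ is bounded on $L^p$ for all $1<p<\infty$.
\end{theo}

The last assumption holds if $M$ has a holomorphic volume form whose norm is bounded above and away from zero. For instance, Theorem~\ref{thall} applies to every K\"ahler metric on $\CC^m$ with $\Scal\geq0$ whose coefficients $g_{j\bar k}$, in the standard coordinates, are bounded and uniformly elliptic. If we drop the curvature assumption from this example, the exponent $4$ reappears, and it is then optimal.

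\begin{theo}\label{thstab}
Let $g$ and $g_0$ be complete K\"ahler metrics on the same complex manifold, with $\Lambda^{-1}g_0\leq g\leq\Lambda g_0$ for some $\Lambda$. Suppose either that $\Ric(g_0)\geq0$, or that $m=2$ and $g_0$ satisfies the assumptions of Theorem~\ref{thres}. Then the Riesz transform of $g$ is bounded on $L^p$ for $1<p\leq4$. For every $m\geq2$ and $p>4$ there is such a metric $g$ on $\CC^m$, with $g_0$ Euclidean, whose Riesz transform is unbounded on $L^p$.
\end{theo}

Finally, a bounded potential is really needed in Theorem~\ref{thall}.

\begin{theo}\label{thsix}
For every $m\geq3$ and $p>6$ there is a uniformly Euclidean K\"ahler metric on $\CC^m$ with $\Scal\geq0$ whose Riesz transform is unbounded on $L^p$.
\end{theo}

The examples in the last two theorems are built from asymptotically conic metrics, and we read off their ranges from \cite{GH}.

\begin{remark}\label{needed}
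If in Theorem~\ref{thriesz} we omit the assumption $\Scal\geq0$, or if we omit (H) and the exactness of $\omega$, then the conclusion can fail for any given $p>2$. See Section~\ref{examples}.
\end{remark}

\begin{remark}
We have not found the best exponent in Theorem~\ref{thriesz}. For $m\geq3$ it lies between $4$ and $6$, and for $m=2$ we have no upper bound. The method does not apply to metrics that are not K\"ahler.
\end{remark}

\begin{remark}
The closest analytic consequences of a scalar curvature bound in the literature seem to be the integral estimates for harmonic functions in real dimension three of Stern \cite{St} and Munteanu--Wang \cite{MW}, and the $W^{1,p}$ theory of Lee, Naber and Neumayer \cite{LNN}, which assumes that the entropy is almost Euclidean. No smallness is assumed here. Integration by parts against a Ricci potential is familiar from the K\"ahler--Ricci flow \cite{TZ}, and we use it together with an identity from pluripotential theory \cite{BT}. Peak sections are a standard tool under Ricci bounds \cite{DS}. We obtain them instead from an index argument in the style of Gromov--Lawson \cite{GL} and Vafa--Witten \cite{VW}, twisting by a primitive of $\omega$ as in Gromov \cite{Gr}.
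\end{remark}

\section{Preliminaries}

\subsection{Doubling and the Poincar\'e inequality}
Assume (D) and (P). We recall some standard facts from \cite{SC}. Both conditions are preserved when $g$ is replaced by a uniformly equivalent metric. The heat kernel $H_t$ has total mass one and satisfies
\begin{equation}\label{gauss}
\frac{c}{V(y,\sqrt t)}e^{-Cd(x,y)^2/t}\leq H_t(x,y)\leq\frac{C}{V(y,\sqrt t)}e^{-cd(x,y)^2/t}.
\end{equation}
Nonnegative subharmonic functions satisfy $\sup_Bu\leq C\fint_{2B}u$. Also, if $w_r(x)=\fint_{B(x,r)}w$, then
\begin{equation}\label{pseudo}
\|w-w_r\|_2\leq Cr\|\nabla w\|_2 .
\end{equation}

By \cite{CD1}, $T$ is bounded for $1<p\leq2$. For $p>2$ we use the following theorem of Coulhon, Jiang, Koskela and Sikora, which refines \cite{ACDH,AC}.

\begin{theo}[\cite{CJKS}]\label{cjks}
Let $M$ be a complete noncompact manifold satisfying \textup{(D)} and \textup{(P)}, and let $2<p<\infty$. The following are equivalent:
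\begin{itemize}
\item[$(R_p)$] $T$ is bounded on $L^p$;
\item[$(G_p)$] $\|\nabla e^{-t\Delta}\|_{L^p\to L^p}\leq Ct^{-1/2}$ for all $t>0$;
\item[$(RH_p)$] $(\fint_B|\nabla u|^p)^{1/p}\leq Cr^{-1}\fint_{2B}|u|$ for all balls $B$ of radius $r$ and all $u$ harmonic on $2B$.
\end{itemize}
If they hold for $p$, they hold for $p+\eps$ for some $\eps>0$.
\end{theo}

The last assertion is Gehring's lemma applied to $(RH_p)$.

\subsection{Kernels of finite range}\label{finite}
We call $\varphi$ \emph{admissible} if it is a real even Schwartz function on $\RR$ whose Fourier transform is supported in $[-\frac12,\frac12]$. Let $K_r(x,y)$ be the kernel of $\varphi(r\sqrt\Delta)$. It is smooth, and by finite propagation speed \cite{CGT} it is supported where $d(x,y)\leq r/2$. Constants may depend on $\varphi$.

\begin{lem}\label{kernel}
Assume \textup{(D)} and \textup{(P)}. The function $v=K_r(\cdot,y)$ belongs to $C_c^\infty(B(y,r))$ and satisfies
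\[
|v|+r^2|\Delta v|\leq C/V(y,r).
\]
\end{lem}

\begin{proof}
Let $G$ be the kernel of $(1+r^2\Delta)^{-N}$. For large $N$, \eqref{gauss} and (D) give
\[
G(x,x)=c_N\int_0^\infty t^{N-1}e^{-t}H_{tr^2}(x,x)\,dt\leq C/V(x,r).
\]
Since $|\varphi(\lambda)|\leq C(1+\lambda^2)^{-N}$, the spectral theorem gives $|K_r(x,y)|^2\leq CG(x,x)G(y,y)$. This bounds $v$. To bound $r^2\Delta v$, apply the same argument to the admissible function $\lambda^2\varphi(\lambda)$.
\end{proof}

Fix an admissible $\varphi_0$ with $\varphi_0(0)=1$ and $\varphi_0''(0)=0$. By the Paley--Wiener theorem, the functions $\varphi_l(\lambda)=-\lambda^{1-2l}\varphi_0'(\lambda)$, $l=1,2$, are admissible. For $u$ in the domain of $\Delta^l$,
\begin{equation}\label{repr}
u=\varphi_0(r\sqrt\Delta)u+\int_0^rs^{2l-1}\varphi_l(s\sqrt\Delta)\Delta^lu\,ds .
\end{equation}

\begin{lem}\label{toop}
Assume \textup{(D)} and \textup{(P)}, and let $j\in\{1,2\}$ and $1<p<\infty$. Suppose that for each admissible $\varphi$, all $y\in M$ and all $r>0$,
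\begin{equation}\label{column}
\Big(\fint_{B(y,r)}|\nabla^jK_r(\cdot,y)|^p\Big)^{1/p}\leq\frac{C}{r^jV(y,r)}.
\end{equation}
Then $\|\nabla^je^{-t\Delta}\|_{L^p\to L^p}\leq Ct^{-j/2}$ for all $t>0$.
\end{lem}

\begin{proof}
By H\"older's inequality and the support property,
\[
|\nabla^j\varphi(r\sqrt\Delta)f(x)|^p\leq V(x,r)^{p-1}\int|\nabla_x^jK_r(x,y)|^p|f(y)|^p\,dy .
\]
Integrating in $x$ and using (D), we get $\|\nabla^j\varphi(r\sqrt\Delta)\|_{L^p\to L^p}\leq Cr^{-j}$. So \eqref{repr} with $l=2$ gives
\[
\|\nabla^ju\|_p\leq Cr^{-j}\big(\|u\|_p+r^4\|\Delta^2u\|_p\big).
\]
Take $u=e^{-t\Delta}f$ and $r=\sqrt t$, and use the analyticity of the heat semigroup on $L^p$.
\end{proof}

\subsection{K\"ahler identities}
We write $\omega=i\sum g_{j\bar k}dz^j\wedge d\bar z^k$, so that the volume form is $dg=\omega^m/m!$. For a real $(1,1)$-form $\alpha=i\sum\alpha_{j\bar k}dz^j\wedge d\bar z^k$, put $\tr\alpha=\sum g^{j\bar k}\alpha_{j\bar k}$. Then
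\[
\Delta v=-2\tr(i\ddb v),\qquad \Scal=2\tr\rho .
\]
For two such forms, written in a unitary frame,
\begin{equation}\label{wedge}
\alpha\wedge\beta\wedge\frac{\omega^{m-2}}{(m-2)!}=\Big(\tr\alpha\,\tr\beta-\sum\alpha_{j\bar k}\overline{\beta_{j\bar k}}\Big)dg .
\end{equation}
To a real function $v$ we associate the positive $(m-1,m-1)$-form
\[
\Theta_v=2i\,\partial v\wedge\bar\partial v\wedge\frac{\omega^{m-2}}{(m-2)!}.
\]
Since $d\omega=0$ and $i\ddb(i\partial v\wedge\bar\partial v)=-(i\ddb v)^2$, formula \eqref{wedge} gives
\begin{align}
\omega\wedge\Theta_v&=(m-1)|\nabla v|^2\,dg,\label{id1}\\
\rho\wedge\Theta_v&=\big(\tfrac12\Scal|\nabla v|^2-\Ric(\nabla v,\nabla v)\big)\,dg,\label{id2}\\
i\ddb\Theta_v&=\big(2|\ddb v|^2-\tfrac12(\Delta v)^2\big)\,dg .\label{id3}
\end{align}
We also have $|d\Theta_v|\leq C|\nabla v||\ddb v|$. The essential point is that $i\ddb\Theta_v$ contains neither third derivatives of $v$ nor curvature. Integrating \eqref{id3},
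\begin{equation}\label{cxhess}
\|\Delta v\|_2=2\|\ddb v\|_2,\qquad v\in C_c^\infty(M).
\end{equation}

The Bochner formula reads
\[
-\tfrac12\Delta|\nabla v|^2=|\nabla^2v|^2-\langle\nabla v,\nabla\Delta v\rangle+\Ric(\nabla v,\nabla v).
\]
Suppose that $\Scal\geq0$, so that $-\Ric(\nabla v,\nabla v)\,dg\leq\rho\wedge\Theta_v$ by \eqref{id2}. Multiplying by a smooth function $\psi\geq0$ and integrating, we obtain for $v\in C_c^\infty(M)$
\begin{equation}\label{boch}
\frac12\int|\nabla v|^2\Delta\psi+\int\psi|\nabla^2v|^2\leq\int\psi(\Delta v)^2-\int\Delta v\,\langle\nabla\psi,\nabla v\rangle+\int\psi\,\rho\wedge\Theta_v .
\end{equation}

Lastly, integration by parts gives $\int|\nabla v|^4=\int v\,(|\nabla v|^2\Delta v-2\nabla^2v(\nabla v,\nabla v))$, and hence
\begin{equation}\label{gn}
\|\nabla v\|_4^2\leq C\|v\|_\infty\|\nabla^2v\|_2,\qquad v\in C_c^\infty(M).
\end{equation}

\subsection{Strategy}
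We want to bound the last term of \eqref{boch} when $v$ is one of the kernels of Lemma~\ref{kernel}. If $\rho\leq i\ddb F$ with $F\leq0$, two integrations by parts and \eqref{id3} split this term into a negative part and a multiple of $\int|F|(\Delta v)^2$. Since $\Delta v$ is bounded, we only need an $L^1$ bound for $F$. In Section~\ref{potentials} we construct such functions $F$ on every ball, up to a harmless error, as logarithms of norms of holomorphic sections. In Section~\ref{estimates} we deduce the kernel estimates \eqref{column}, and in Section~\ref{riesz} we apply them to $T$.

\section{Local potentials for the Ricci form}\label{potentials}

\begin{defn}\label{lp}
We say that $M$ \emph{has local potentials} if there is $A_0$ such that, for every ball $B$ of radius $r$, there is $F\in L^1(B)$ with
\[
F\leq0,\qquad\fint_B|F|\leq A_0,\qquad i\ddb F\geq\rho-A_0r^{-2}\omega\quad\text{as currents on }B.
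\]
\end{defn}

A manifold as in Theorem~\ref{thall} has local potentials: take $F-\sup F$. The aim of this section is the following.

\begin{prop}\label{haslp}
Under the assumptions of Theorem~\ref{thres}, $M$ has local potentials, with $A_0$ depending only on $m$ and $A$.
\end{prop}

\subsection{Peak sections}
Let $L$ be a Hermitian holomorphic line bundle, and let $D=\sqrt2(\bar\partial+\bar\partial^*)$ act on $\bigoplus_q\Lambda^{m,q}T^*M\otimes L$. Condition (H) provides approximate zero modes of $D$ at every location and scale, whatever the curvature of $M$ and $L$.

\begin{prop}\label{modes}
Assume \textup{(H)}. There is $A_1$, depending only on $m$ and $A$, such that for every $L$ and every ball $B$ of radius $r$ there is a nonzero, compactly supported Lipschitz section $\eta$ with
\[
r\|D\eta\|_2+\|\eta\|_2\leq A_1\|\eta\|_{L^2(B)} .
\]
\end{prop}

The proof is given in Section~\ref{appendix}.

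Now write $\omega=d\alpha$ with $\alpha$ real, fix a ball $B=B(x,r)$, and put $\kappa=2A_1^2r^{-2}$. Let $L$ be the trivial Hermitian line bundle with the connection $d-i\kappa\alpha$. Its curvature $-i\kappa\omega$ has type $(1,1)$, so this is the Chern connection of a holomorphic structure on $L$.

By the Bochner--Kodaira--Nakano identity \cite[Ch.~VII]{Dem}, $D^2\geq2\kappa q$ on $L$-valued $(m,q)$-forms. No curvature of $M$ enters, because the holomorphic degree is $m$. Since $M$ is complete, $D$ is essentially self-adjoint. It exchanges even and odd $q$, so the nonzero spectrum of $D^2$ lies in $[2\kappa,\infty)$. The kernel of $D$ consists of the $L^2$ holomorphic sections of $K_M\otimes L$, where $K_M$ is the canonical bundle.

Let $s$ be the orthogonal projection on this kernel of the section $\eta$ of Proposition~\ref{modes}. Then
\[
\|\eta-s\|_2\leq(2\kappa)^{-1/2}\|D\eta\|_2\leq\tfrac12\|\eta\|_{L^2(B)} .
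\]
Hence $s\neq0$ and $\|s\|_2\leq2A_1\|s\|_{L^2(B)}$. Multiplying by a constant, we have a holomorphic section with
\begin{equation}\label{peak}
\int_M|s|^2=V(x,r),\qquad\fint_B|s|^2\geq(2A_1)^{-2}.
\end{equation}

\subsection{Proof of Proposition~\ref{haslp}}
Put $F=\log|s|^2$. By the Poincar\'e--Lelong formula,
\begin{equation}\label{pl}
i\ddb F\geq\rho-\kappa\omega,
\end{equation}
with equality where $s\neq0$. At such points $\Delta F=2m\kappa-\Scal\leq2m\kappa$. We claim that
\begin{equation}\label{submean}
F(z)\leq\int H_t(z,y)F(y)\,dy+2m\kappa t,\qquad z\in M,\ t>0 .
\end{equation}

For $\eps>0$ let $u=\log(1+|s|^2/\eps)$. This function is smooth and nonnegative, and it lies in $L^2$ because $u\leq\eps^{-1/2}|s|$. It is a convex increasing function of $F$, so
\[
\Delta u\leq2m\kappa\frac{|s|^2}{\eps+|s|^2}\leq2m\kappa\min(1,u)
\]
where $s\neq0$, and by continuity everywhere. Testing against $\chi^2u$, with $\chi$ running through cutoff functions that exhaust $M$, shows that $\nabla u\in L^2$. We may then test against $H_\tau(z,\cdot)$, which gives $-\partial_\tau e^{-\tau\Delta}u(z)\leq2m\kappa$. Thus $u\leq e^{-t\Delta}u+2m\kappa t$. Adding $\log\eps$ and letting $\eps\downarrow0$, we obtain \eqref{submean} by monotone convergence.

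Take $t=r^2$ and $z\in B$. Since $F_+\leq|s|^2$, \eqref{gauss} and \eqref{peak} give $\int H_t(z,\cdot)F_+\leq C$. Therefore
\[
F(z)+\int H_t(z,\cdot)F_-\leq C_1,\qquad z\in B,
\]
with $C_1$ depending only on $m$ and $A$. In particular $F\leq C_1$ on $B$. By \eqref{peak} there is $z\in B$ with $F(z)\geq-2\log(2A_1)$. Using this $z$ and the lower bound in \eqref{gauss}, we find $\fint_BF_-\leq C$. In view of \eqref{pl}, the function $F-C_1$ has the required properties. \qed

\section{Resolvent estimates}\label{estimates}

\subsection{The Hessian estimate}

\begin{prop}\label{hess}
Suppose that $\Scal\geq0$, that \textup{(D)} and \textup{(P)} hold, and that $M$ has local potentials. Then \eqref{column} holds for $(j,p)=(2,2)$ and for $(j,p)=(1,4)$.
\end{prop}

\begin{proof}
Let $B=B(y,r)$ and $v=K_r(\cdot,y)$, and let $F$ be as in Definition~\ref{lp}. The form $\Theta_v$ is positive and compactly supported in $B$. So \eqref{boch} with $\psi=1$, together with \eqref{id1}, gives
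\begin{equation}\label{key}
\int|\nabla^2v|^2\leq\int(\Delta v)^2+(m-1)A_0r^{-2}\int|\nabla v|^2+\int F\,i\ddb\Theta_v .
\end{equation}
Since $F\leq0$, \eqref{id3} shows that
\begin{equation}\label{sign}
\int F\,i\ddb\Theta_v\leq\frac12\int|F|(\Delta v)^2\leq\frac{A_0}2V(y,r)\|\Delta v\|_\infty^2 .
\end{equation}
By Lemma~\ref{kernel} and the identity $\int|\nabla v|^2=\int v\Delta v$, each term on the right of \eqref{key} is at most $Cr^{-4}V(y,r)^{-1}$. This is the case $(2,2)$. By \eqref{gn} it follows that $\int|\nabla v|^4\leq Cr^{-4}V(y,r)^{-3}$, which is the case $(1,4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thres}]
Propositions~\ref{haslp} and~\ref{hess} and Lemma~\ref{toop} give
\begin{equation}\label{heat}
\|\nabla e^{-t\Delta}\|_{L^4\to L^4}\leq Ct^{-1/2},\qquad\|\nabla^2e^{-t\Delta}\|_{L^2\to L^2}\leq Ct^{-1}.
\end{equation}
It remains to integrate, using $R(k)^l=\int_0^\infty t^{l-1}e^{-k^2t}e^{-t\Delta}\,dt$ for $l=1,2$.
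\end{proof}

\subsection{An interior estimate}
For the rest of this section we make the assumptions of Theorem~\ref{thall}. Proposition~\ref{hess} applies, so $(G_4)$ holds. By Theorem~\ref{cjks} we may fix $q>4$ for which $(G_q)$ holds.

\begin{lem}\label{interior}
For every smooth real $w$, every constant $c$ and every ball $B$ of radius $r$,
\[
r\Big(\fint_B|\nabla w|^q\Big)^{1/q}+r^2\Big(\fint_B|\ddb w|^2\Big)^{1/2}\leq C\Big(\fint_{4B}|w-c|+r^2\sup_{4B}|\Delta w|\Big).
\]
\end{lem}

\begin{proof}
We may assume that $c=0$ and that $w$ has compact support. By \eqref{repr} with $l=1$ and finite propagation speed, on $2B$ we have
\[
\nabla w=\nabla\varphi_0(r\sqrt\Delta)(1_{4B}w)+\int_0^rs\,\nabla\varphi_1(s\sqrt\Delta)(1_{4B}\Delta w)\,ds .
\]
Write $\varphi_l(s\sqrt\Delta)=(1+s^2\Delta)^{-1}\tilde\varphi_l(s\sqrt\Delta)$, where $\tilde\varphi_l$ is admissible. By $(G_q)$, the operator $\nabla(1+s^2\Delta)^{-1}$ has norm at most $C/s$ on $L^q$. By Lemma~\ref{kernel}, $\tilde\varphi_1(s\sqrt\Delta)$ is bounded on $L^q$ uniformly in $s$, and $\tilde\varphi_0(r\sqrt\Delta)(1_{4B}w)$ is supported in $5B$ and bounded by $C\fint_{4B}|w|$. This proves the estimate for $\nabla w$, with $2B$ in place of $B$ on the left.

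Next multiply \eqref{id3} for $w$ by $\chi^2$, where $\chi$ is a cutoff function adapted to $B\subset2B$, and integrate by parts once. This gives
\[
\int\chi^2|\ddb w|^2\leq C\int\big(\chi^2(\Delta w)^2+|\nabla\chi|^2|\nabla w|^2\big),
\]
and the estimate for $\ddb w$ follows.
\end{proof}

\subsection{Bounded Ricci potential}
When $\Ric\geq0$, the square of the gradient of a harmonic function is subharmonic, so its averages decrease with the scale. We show that here the same holds up to an error which is controlled by the oscillation of $F$, and that this oscillation is small at most scales.

\begin{prop}\label{allp}
Under the assumptions of Theorem~\ref{thall}, \eqref{column} holds for $j=1$ and every $p<\infty$.
\end{prop}

\begin{proof}
The assumptions are invariant under scaling of the metric, so it suffices to treat $K_1$. Put $v=V(y,1)K_1(\cdot,y)$. By Lemma~\ref{kernel} and Proposition~\ref{hess}, $v$ is supported in $B(y,1)$ and
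\begin{equation}\label{vbounds}
|v|+|\Delta v|\leq C,\qquad\int\big(|\nabla v|^2+|\nabla^2v|^2\big)\leq CV(y,1).
\end{equation}
We must bound $\fint_{B(y,1)}|\nabla v|^p$. Fix $x\in M$; the constants below do not depend on $x$ or $y$.

\emph{Step 1: the oscillation of $F$.} We may assume that $\inf F=0$. Since $-\Delta F=\Scal\geq0$, the function $F$ is subharmonic, and the nonnegative function $U=(\sup F)^2-F^2$ satisfies $\Delta U\geq2|\nabla F|^2$. The maximum principle on an exhaustion of $M$ gives
\[
2\int_0^\infty e^{-t\Delta}|\nabla F|^2(x)\,dt\leq(\sup F)^2 .
\]
By \eqref{gauss}, the numbers $e_j=4^{-j}\fint_{B(x,2^{-j})}|\nabla F|^2$ therefore satisfy $\sum_{j\in\mathbb Z}e_j\leq C$. If we put $\delta_j^2=\sum_{l\geq0}2^{-l}e_{j-l}$, then
\begin{equation}\label{sumdelta}
\sum_j\delta_j^2\leq C .
\end{equation}

\emph{Step 2: passing from one scale to the next.} Set
\[
E_j=\int H_{4^{-j}}(x,\cdot)|\nabla v|^2,\qquad E_j^*=1+\sup_{l\leq j}E_l .
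\]
By \eqref{gauss} and \eqref{vbounds}, $E_0^*\leq C$. Let $\gamma=\frac12-\frac2q>0$. We claim that
\begin{equation}\label{step}
E_{j+1}\leq E_j+C(\delta_j^\gamma+2^{-j})E_j^*,\qquad j\geq0 .
\end{equation}

Let $r=2^{-j}$ and $f=F-F_{B(x,r)}$. We apply \eqref{boch} with
\[
\psi=\int_{r^2/4}^{r^2}H_t(x,\cdot)\,dt,\qquad\Delta\psi=H_{r^2/4}(x,\cdot)-H_{r^2}(x,\cdot).
\]
The last term of \eqref{boch} equals $\int f\,i\ddb(\psi\Theta_v)$. Expand it by the Leibniz rule and \eqref{id3}, and discard the nonpositive term $-2\int\psi f_-|\ddb v|^2$. Since $f$ and $\Delta v$ are bounded, we get
\begin{multline}\label{errors}
E_{j+1}-E_j\leq C\int\big(\psi+|\nabla\psi||\nabla v|\big)+C\int\psi f_+|\ddb v|^2\\
+C\int|f|\big(|\nabla\psi||\nabla v||\ddb v|+|\ddb\psi||\nabla v|^2\big).
\end{multline}

Cover $M$ by balls $B_a=B(x_a,r)$ whose centres form a maximal $r$-separated set, and put $\lambda_a=2+d(x,x_a)/r$. We write $\|\cdot\|_{p,a}$ for the $L^p$ norm on $B_a$ with respect to the normalized measure, and $N$ for exponents depending only on the doubling constant. We have three sets of estimates.

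First, \eqref{gauss} bounds $r^{-2}\psi$ and $\Delta\psi$ on $4B_a$. Lemma~\ref{interior} then gives
\[
r^{-2}\|\psi\|_{\infty,a}+r^{-1}\|\nabla\psi\|_{q,a}+\|\ddb\psi\|_{2,a}\leq\frac{Ce^{-c\lambda_a^2}}{V(x_a,r)} .
\]

Secondly, $4B_a\subset B(x,4\lambda_ar)$, so \eqref{gauss} and (D) give $\fint_{4B_a}|\nabla v|^2\leq C\lambda_a^NE_j^*$. By (P), Lemma~\ref{interior} and \eqref{vbounds},
\[
\|\nabla v\|_{q,a}+r\|\ddb v\|_{2,a}\leq C\lambda_a^N(E_j^*)^{1/2}.
\]

Thirdly, (P) and (D) give
\[
\fint_{B(x,2^lr)}|f|\leq C2^{Nl}e_{j-l}^{1/2}\leq C2^{(N+1)l}\delta_j,\qquad l\geq0,
\]
and hence $\fint_{2B_a}|f|\leq C\lambda_a^N\delta_j$, with a larger $N$. As $f_+$ is subharmonic and $f$ is bounded,
\[
\|f_+\|_{\infty,a}\leq C\lambda_a^N\delta_j,\qquad\|f\|_{1/\gamma,a}\leq C\lambda_a^N\delta_j^\gamma .
\]

Since $\gamma+\frac2q+\frac12=1$, H\"older's inequality shows that the contribution of $B_a$ to the right side of \eqref{errors} is at most
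\[
C\lambda_a^Ne^{-c\lambda_a^2}\big(r+\delta_j+\delta_j^\gamma\big)E_j^* .
\]
The number of indices with $\lambda_a\leq\lambda$ grows at most polynomially in $\lambda$, and $\delta_j$ is bounded. Summing over $a$ proves \eqref{step}.

\emph{Step 3: conclusion.} By \eqref{sumdelta} and H\"older's inequality, $\sum_{0\leq j<J}\delta_j^\gamma\leq CJ^{1-\gamma/2}$. So \eqref{step} gives $E_J^*\leq C\exp(CJ^{1-\gamma/2})$, which grows more slowly than any power of $2^J$. Put $w=|\nabla v|$. It follows that for every $\eps>0$
\[
w_r(x)=\fint_{B(x,r)}w\leq C_\eps r^{-\eps},\qquad x\in M,\ 0<r\leq1 .
\]
Given $\lambda\geq2C_\eps$, choose $r$ with $C_\eps r^{-\eps}=\lambda/2$. Since $|\nabla w|\leq|\nabla^2v|$, \eqref{pseudo} and \eqref{vbounds} give
\[
\operatorname{vol}\{w>\lambda\}\leq4\lambda^{-2}\|w-w_r\|_2^2\leq C_\eps'\lambda^{-2-2/\eps}V(y,1).
\]
As $\eps$ is arbitrary, $\fint_{B(y,1)}w^p\leq C_p$ for every $p<\infty$.
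\end{proof}

\section{Riesz transform}\label{riesz}

\subsection{Boundedness}
Under the assumptions of Theorem~\ref{thriesz}, \eqref{heat} contains $(G_4)$. Theorem~\ref{cjks} gives $(R_{4+\eps})$, and the remaining exponents follow from \cite{CD1} and interpolation. Under the assumptions of Theorem~\ref{thall}, Proposition~\ref{allp} and Lemma~\ref{toop} give $(G_p)$ for every $p\in(2,\infty)$, and we conclude in the same way. This proves both theorems.

We turn to the first assertion of Theorem~\ref{thstab}. A subscript $0$ refers to $g_0$. The metric $g_0$ satisfies (D) and (P); when $\Ric(g_0)\geq0$ this is classical \cite{SC}. Hence so does $g$. Let $v=K_r(\cdot,y)$ be defined using the Laplacian of $g$. The form $\ddb v$ does not depend on the metric, so \eqref{cxhess} for both metrics gives
\[
\|\Delta_0v\|_2\leq C\|\Delta v\|_2\leq Cr^{-2}V(y,r)^{-1/2}.
\]
We claim that $\|\nabla_0^2v\|_2$ satisfies the same bound.

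If $\Ric(g_0)\geq0$, the Bochner formula gives $\|\nabla_0^2v\|_2\leq\|\Delta_0v\|_2$. In the other case, apply \eqref{key} for $g_0$ on the $g_0$-ball of centre $y$ and radius $\Lambda r$. As $m=2$, the form $\Theta_v=2i\partial v\wedge\bar\partial v$ is also independent of the metric. We may therefore evaluate $i\ddb\Theta_v$ by \eqref{id3} for $g$, and \eqref{sign} remains valid up to a constant. This proves the claim.

Now \eqref{gn} for $g_0$ gives \eqref{column} for $g$ with $(j,p)=(1,4)$, and we conclude by Lemma~\ref{toop} and Theorem~\ref{cjks}.

\subsection{Limits of the range}\label{examples}
We use the following result of Guillarmou and Hassell \cite{GH}. Suppose that a manifold of real dimension $n\geq3$ is isometric, outside a compact set, to the end of a cone over a connected link whose first nonzero eigenvalue satisfies $\lambda_1<n-1$. Then $T$ is bounded on $L^p$ if and only if
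\begin{equation}\label{range}
1<p<\frac{n}{n/2-\sqrt{(n/2-1)^2+\lambda_1}} .
\end{equation}
The upper limit tends to $n$ as $\lambda_1\to0$.

We also note that if $(G_p)$ fails on $M$, then it fails on $M\times Y$ when $Y$ is compact or Euclidean. Indeed, for given $t$ we can test it on $f\otimes f'$, where $\|e^{-t\Delta_Y}f'\|_p\geq\frac12\|f'\|_p$. By Theorem~\ref{cjks}, it is therefore enough to construct the examples for Theorem~\ref{thstab} with $m=2$, and those for Theorem~\ref{thsix} with $m=3$.

\subsubsection{K\"ahler cones}
Let $\theta=i\ddb\log|z|^2$ be the Fubini--Study form on $\PP^{m-1}$, and let $\theta_h=\theta+i\ddb h$ be another K\"ahler form. For $a>0$ put $\ell=\log|z|^2+h$ and $\Phi=e^{a\ell}$. Then
\[
\omega=i\ddb\Phi=a\Phi\,\theta_h+a^2\Phi\,i\partial\ell\wedge\bar\partial\ell
\]
is a cone metric on $\CC^m\setminus0$, with radial variable $\sqrt{2\Phi}$. Its link is a sphere which fibres over $(\PP^{m-1},\frac a2\theta_h)$ by a Riemannian submersion with fibres of constant length. Pulling back test functions,
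\begin{equation}\label{link}
\lambda_1(\text{link})\leq2a^{-1}\lambda_1(\theta_h).
\end{equation}
Since $\omega^m$ is a constant multiple of $\Phi^m\,i\partial\ell\wedge\bar\partial\ell\wedge\theta_h^{m-1}$, the Ricci form of the cone is $\rho(\theta_h)-ma\,\theta_h$. Thus
\begin{equation}\label{conescal}
\tr\rho=\frac1{a\Phi}\big(\tr_{\theta_h}\rho(\theta_h)-am(m-1)\big).
\end{equation}

\subsubsection{End of the proof of Theorem~\ref{thstab}}
Take $m=2$ and $a=1$. Every area form on $\PP^1$ with the same total area as $\theta$ is of the form $\theta_h$. By concentrating the area equally near two points, and using the conformal invariance of the Dirichlet integral, we make $\lambda_1(\theta_h)$ arbitrarily small.

The coefficients of $i\ddb\Phi$ are homogeneous of degree zero, so this metric is uniformly equivalent to the Euclidean one. Replace $\Phi$ by a regularized maximum \cite[Ch.~I, \S5]{Dem} of $\Phi$ and $1+\eps|z|^2$, where $0<\eps<\min e^h$. We obtain a smooth K\"ahler metric on $\CC^2$ which agrees with the cone outside a compact set. By \eqref{range} and \eqref{link}, its Riesz transform is unbounded on $L^p$ for a given $p>4$, provided $\lambda_1(\theta_h)$ is small enough. \qed

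\subsubsection{Proof of Theorem~\ref{thsix}}
Take $m=3$ and $a=1/3$. We first construct metrics on $\PP^2$ by the momentum construction \cite{HS}. On $\CC^2\subset\PP^2$ put $t=\log|w|^2$. For $b\geq0$, define $\tau\in(0,1)$ and $u_b$ by
\[
t=\log\frac\tau{1-\tau}+b\tau,\qquad u_b=-\log(1-\tau)+\tfrac12b\tau^2 .
\]
Then $du_b/dt=\tau$ and
\[
\frac{d\tau}{dt}=\mu(\tau):=\frac{\tau(1-\tau)}{1+b\tau(1-\tau)} .
\]
The functions $\tau$ and $h_b=u_b-\log(1+e^t)=\frac12b\tau^2-\log(1-\tau+\tau e^{b\tau})$ extend smoothly to $\PP^2$ and depend smoothly on $b$. We have $h_0=0$, and $\theta_{h_b}=i\ddb u_b$ is a K\"ahler form on $\PP^2$.

On $\CC^2$ the determinant of this metric is $e^{-2t}\tau\mu$, and the trace of $i\ddb f(\tau)$ is $\tau^{-1}(\tau\mu f')'$. It follows that
\[
\tr_{\theta_{h_b}}\rho(\theta_{h_b})=\frac{2-(\tau\mu)''}\tau .
\]
The function $\mu$ is concave, $\mu'\leq\max(1-2\tau,0)$, and $\mu'(1)=-1$. So this trace is at least $(2-2\mu')/\tau$, and it is strictly greater than $2$ everywhere on $\PP^2$. By \eqref{conescal}, the cone with potential $\Phi_b=(|z|^2e^{h_b})^{1/3}$ has positive scalar curvature for every $b\geq0$.

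On the other hand, $|\nabla\tau|^2=2\mu\leq2/b$, while the distribution of $\tau$ is a multiple of $\tau\,d\tau$ which does not depend on $b$. Hence $\lambda_1(\theta_{h_b})\leq C/b$. Given $p>6$, we can thus fix $b$ so large that the upper limit in \eqref{range} for the cone $\Phi_b$ is smaller than $p$.

It remains to smooth the vertex. The potential $(1+|z|^2)^{1/3}$ on $\CC^3$ has Ricci form
\[
i\ddb\big(3\log(1+|z|^2)-\log(3+|z|^2)\big).
\]
This form is positive, since the function in brackets is increasing and strictly convex in $\log|z|^2$. Choose a smooth $\beta_0:\RR\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For small $\delta>0$ put
\[
\beta=\beta_0(\delta\log|z|),\qquad\Phi=\big((1-\beta+|z|^2)\,e^{h_{b\beta}}\big)^{1/3}.
\]
For $|z|\leq e^{1/\delta}$ this is $(1+|z|^2)^{1/3}$, and for $|z|\geq e^{2/\delta}$ it is $\Phi_b$. For $\varrho\geq e^{1/\delta}$, the function $\varrho^{-2/3}\Phi(\varrho z)$ differs by $O(\delta)$ in $C^4(\{1\leq|z|\leq2\})$ from one of the potentials $\Phi_{b'}$, $0\leq b'\leq b$. These form a compact family of K\"ahler potentials with positive scalar curvature. So for small $\delta$, $i\ddb\Phi$ is a K\"ahler metric on $\CC^3$ with $\Scal>0$. It agrees outside a compact set with a cone over $S^5$ and is uniformly Euclidean. By \eqref{range}, $T$ is unbounded on $L^p$. \qed

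\subsubsection{Proof of Remark~\ref{needed}}
Let $\Sigma$ be $\CC$ with the metric $(1+|z|^2)^{N-1}|dz|^2$, where $N>1$. It is bi-Lipschitz to $\RR^2$ and has bounded curvature. The harmonic function $u=\operatorname{Re}z$ is $O(r^{1/N})$ on $B(0,r)$ for large $r$, while $(\fint_{B(0,r)}|\nabla u|^p)^{1/p}\geq cr^{-2/p}$. So $(RH_p)$ fails for $p>2N/(N-1)$.

The product $\Sigma\times\CC^{m-1}$ satisfies all the assumptions of Theorem~\ref{thriesz} except $\Scal\geq0$. The product of $\Sigma$ with a sufficiently small $\PP^{m-1}$ satisfies (D), (P) and $\Scal>0$. On both, $T$ is unbounded for $p>2N/(N-1)$, and $N$ is arbitrary. \qed

\section{Appendix: proof of Proposition~\ref{modes}}\label{appendix}

Let $B=B(x,r)$ and let $\phi$ be the map given by (H). We first pass to a closed manifold. The operator $D$ is the Dirac operator of the canonical spin$^c$ structure of $M$ twisted by $K_M\otimes L$. Choose a compact domain $\Omega$ with smooth boundary whose interior contains $\overline{B(x,2r)}$, and let $X$ be its double. As the boundary of $\Omega\times[0,1]$, the manifold $X$ has a spin$^c$ structure extending that of $\Omega$. Extend the metric and the connection in any way from a neighbourhood of $\overline{B(x,2r)}$ to $X$. We still write $D$ for the resulting Dirac operator, and $S$ for its graded spinor bundle. The map $\phi$ extends to $X$ by its constant value $o$, with the same degree.

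Fix a smooth map $e$ from $S^{2m}$ to the orthogonal projections of some $\CC^N$, whose range bundle $E$ satisfies $\int_{S^{2m}}\operatorname{ch}E\neq0$. This choice depends only on $m$. Put $e_1=e\circ\phi$ and $e_0=e(o)$, and let $E_1$ and $E_0$ be their range bundles over $X$. On $(S\otimes\CC^N)\oplus(S\otimes\CC^N)$, with the grading reversed on the second summand, define
\[
\mathcal D=\begin{pmatrix}D&r^{-1}\\ r^{-1}&-D\end{pmatrix},\qquad Q=\begin{pmatrix}e_1&0\\0&e_0\end{pmatrix}.
\]
Then $\mathcal D$ is odd and self-adjoint, $\mathcal D^2=D^2+r^{-2}$, and $Q$ is an even projection.

On the range of $Q$, the operator $Q\mathcal DQ$ is odd and elliptic, and its index is $\operatorname{ind}D_{E_1}-\operatorname{ind}D_{E_0}$. The class $\operatorname{ch}E_1-\operatorname{ch}E_0$ is pulled back from $S^{2m}$ and has no component of degree zero, so it lies in the top degree. By the Atiyah--Singer theorem \cite{LM}, the index equals $\pm\deg\phi\int_{S^{2m}}\operatorname{ch}E$, which is not zero.

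Hence there is a smooth $\xi\neq0$ with $Q\xi=\xi$ and $Q\mathcal D\xi=0$. It satisfies
\[
\mathcal D\xi=[\mathcal D,Q]\xi .
\]
The commutator is a bundle endomorphism, whose entries are Clifford multiplication by $de_1$ and $\pm r^{-1}(e_1-e_0)$. It vanishes outside $B$, and by (H) its norm is at most $A_2/r$, with $A_2$ depending only on $m$ and $A$. Therefore
\[
r^2\|D\xi\|_{L^2(X)}^2+\|\xi\|_{L^2(X)}^2=r^2\|\mathcal D\xi\|_{L^2(X)}^2\leq A_2^2\|\xi\|_{L^2(B)}^2 .
\]
Both sides are sums over the $2N$ components of $\xi$, so some nonzero component $\xi'$, a section of $S$, satisfies the same inequality.

Let $\chi$ be a Lipschitz function with values in $[0,1]$, equal to $1$ on $B$ and to $0$ outside $B(x,2r)$, with $|d\chi|\leq1/r$. Then $\eta=\chi\xi'$ is a nonzero compactly supported section over $M$, and
\[
r\|D\eta\|_2+\|\eta\|_2\leq r\|D\xi'\|_{L^2(X)}+2\|\xi'\|_{L^2(X)}\leq3A_2\|\eta\|_{L^2(B)} .
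\]
This proves the proposition, with $A_1=3A_2$. \qed

\end{document}
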